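# Strip Probability of Jump Processes at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strip probability $\mu_x(n)$ is the probability density that a jump process started at 0 stays positive and sets its maximum $x$ at step $n$. It controls the extreme value statistics (EVS) of processes killed at the origin. For driftless jumps, its large $x$ behavior was known in the symmetric case, in two separate time windows. We prove asymptotic formulas whose relative error vanishes uniformly in all $n\ge1$, for symmetric or asymmetric jumps with a power-law tail. For Lévy flights, one formula joins the single big jump regime, the scaling regime and the final exponential decay. At finite variance, $\mu_x(n)$ is the sum of a diffusive term and a big jump term. We also treat exponentially bounded tails, and obtain the law of the time of the maximum given its value, with an explicit mean.

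---

How high a random trajectory climbs before it is absorbed, and when it gets there, are basic questions of EVS. Consider a jump process $S_n=\ell_1+\dots+\ell_n$ with independent jumps of density $p$, killed at $T=\min\{n\ge1:S_n\le0\}$. Klinger, Voituriez and Bénichou [1] showed that the joint laws of the maximum, its time and $T$ are built from the strip probability

$$\mu_x(n)=\int_{(0,x)^{n-1}}p(y_1)\,p(y_2-y_1)\cdots p(x-y_{n-1})\,dy_1\cdots dy_{n-1}.\tag{1}$$

For symmetric $p$, they expressed its generating function through the exit time probabilities of [2] and derived two asymptotic laws. Let $\alpha$ be the Lévy index and $n_x$ the typical number of steps needed to travel a distance $x$. For $\alpha=2$ and fixed $n/n_x$, they found a theta function. For $\alpha<2$ and $1\ll n\ll n_x$, they found the plateau $\mu_x(n)\sim p(x)$. This leaves open the window $n\sim n_x$ for Lévy flights, where the maximum typically occurs. Also open are $n\gg n_x$, the regime $n\ll n_x$ at $\alpha=2$, and asymmetric jumps.

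More is known with fewer barriers. For free walks, the competition between Gaussian fluctuations and one big jump is classical [3,4], and the big jump principle has been applied to the running maximum [5]. With one barrier, there are local limit theorems [6–8] and local large deviation results [9,10]. The quantity (1) has two barriers, with an endpoint on each. The closest rigorous result is that of Perfilev and Wachtel [11, Theorem 8], who obtained its Gaussian asymptotics for lattice walks with a fixed positive drift. Heavy-tailed processes with negative drift are studied in [12].

*General outline.* The main result of this letter is a theorem giving $\mu_x(n)$ for large $x$, uniformly in $n$, without assuming symmetry. It contains both laws of [1]. We then make its scaling function explicit for symmetric jumps, and deduce the law of the time of the maximum. The regimes are collected in Table I. Proofs not given in the main text are in the Supplementary Material (SM).

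*Jump processes and building blocks.* We assume throughout:

**(S)** The density $p$ is bounded, and $S_n/c(n)$ converges in law to $X_1$. Here $X$ is a strictly stable process of index $\alpha\in(0,2]$ with $\rho=\mathbb P(X_1>0)\in(0,1)$, normalized by $|\ln\mathbb Ee^{ikX_1}|=|k|^\alpha$.

The function $c$ is regularly varying with index $1/\alpha$. We take it continuous and increasing from $c(0)=0$, and set $n_x=c^{-1}(x)$ and $\tau=n/n_x$. The setting of [1] is $p$ symmetric and $c(n)=an^{1/\alpha}$.

Three objects enter the result. The first is built from the survival probability $q(n)=\mathbb P(T>n)$:

$$b(n)=\sum_{k=0}^{n-1}q(k)\,q(n-1-k),\qquad \sum_{n\ge1}b(n)\xi^{n-1}=\exp\Big[2\sum_{k\ge1}\frac{\xi^k}{k}\mathbb P(S_k>0)\Big].\tag{2}$$

The second equality is the Sparre Andersen formula [13]. It shows that $b\equiv1$ for symmetric jumps. We write $b(n_x)$ for $b(\lceil n_x\rceil)$.

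The second object is the spectral radius $\Lambda_x$ of the kernel $K_x(y,z)=p(z-y)$ on $[0,x]$. Its continuum analogue is the lowest decay rate $\lambda_1$ of $X$ killed outside $(0,1)$.

The third is a scaling function that depends only on $(\alpha,\rho)$. Let $Z$ be the meander of $X$, that is, $X$ conditioned to stay positive on $[0,1]$. With $\mathrm B$ the Beta function, set

$$g_t(z)\,dz=t^{\rho-1}\,\mathbb P\big(t^{1/\alpha}Z_1\in dz,\ t^{1/\alpha}\sup Z<1\big),\qquad f(s+t)=\frac{\int_0^1g_s(z)\,g_t(1-z)\,dz}{\mathrm B(\rho,\rho)}.\tag{3}$$

We show in the SM that the last expression depends only on $s+t$, and is continuous and positive. Finally, put

$$U_x(n)=\frac{b(n_x)}{x\,n_x}\,f(\tau)\,D_x^{\,n},\qquad D_x=\Lambda_xe^{\lambda_1/n_x}.\tag{4}$$

*Strip probability at all times.* Short times are sensitive to the right tail of $p$. We distinguish three classes.

- **(H)** $\alpha<2$, $X$ has upward jumps ($\alpha\rho<1$), and $p$ is regularly varying at $+\infty$. Then $p(x)\sim C_+/(xn_x)$, with $C_+=\Gamma(1+\alpha)\sin(\pi\alpha\rho)/\pi$.
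- **(P)** The jumps are centered, with a finite moment of some order above 2, and $p$ is regularly varying at $+\infty$ with index $-1-\beta$, $\beta>2$.
- **(E)** The jumps are centered, with a finite moment of some order above 2, and $e^{h\ell}p(\ell)$ is bounded for some $h>0$.

In classes (P) and (E) we have $\alpha=2$ and $\rho=1/2$, and we take $n_x=2x^2/\sigma^2$, where $\sigma^2$ is the variance.

**Theorem.** *Assume (S) and let $x\to\infty$.*

**(a)** *For every $\varepsilon>0$, $\mu_x(n)\sim U_x(n)$ uniformly in $n\ge\varepsilon n_x$. Moreover $D_x^{\,n_x}\to1$, and $f(\tau)e^{\lambda_1\tau}$ tends to a limit $f_\infty\in(0,\infty)$ as $\tau\to\infty$.*

**(b)** *Under (H), $f(\tau)\sim C_+\tau^{2\rho-1}$ as $\tau\to0$, and uniformly in all $n\ge1$,*

$$\mu_x(n)\sim U_x(n)\,\frac{b(n\wedge n_x)}{b(n_x)}\,(\tau\wedge1)^{1-2\rho}.\tag{5}$$

*In particular, $\mu_x(n)\sim b(n)p(x)$ whenever $n/n_x\to0$. Given $\alpha<2$ and $\alpha\rho<1$, regular variation of $p$ is also necessary for (5).*

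**(c)** *Under (P), uniformly in all $n\ge1$,*

$$\mu_x(n)\sim U_x(n)+b(n)\,p(x)\,\mathbf 1_{n\le n_x}.\tag{6}$$

**(d)** *Under (E), let $\mathbb P_\theta$ be the law of the walk with jump density proportional to $e^{\theta\ell}p(\ell)$. Fix $\theta_0\in(0,h)$. If $n/n_x\to0$ and $x/n=\mathbb E_\theta\ell$ with $\theta\le\theta_0$, then*

$$\mu_x(n)\sim\omega(\theta)^2\,p^{*n}(x),\qquad\omega(\theta)=\exp\Big[-\sum_{k\ge1}\frac{\mathbb P_\theta(S_k\le0)}{k}\Big].\tag{7}$$

For symmetric Lévy flights, (5) reduces to

$$\mu_x(n)\sim\frac{f(n/n_x)}{x\,n_x}\,D_x^{\,n}\qquad\text{uniformly in }n\ge1.\tag{8}$$

The plateau of [1] is the limit $f(0^+)=C_+$, and it holds from the first step on. Its flatness is special, since $b(n)$ is regularly varying with index $2\rho-1$. For $\rho\ne1/2$ the plateau becomes a rising or falling power law.

In class (P), Eq. (6) reveals a plateau at finite variance as well. By (11) below, it gives way to the diffusive term at $\tau\simeq1/[4(\beta-2)\ln x]$.

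The factor $D_x^n$ can be dropped when $n=O(n_x)$, but not at all later times. For $p(\ell)=e^{-|\ell|}/2$, the exact solution in [1] gives $\ln D_x\sim4\pi^2/x^3$.

*Symmetric jump processes.* For symmetric $p$, the function $f$ can be computed from an identity valid for all $x$ and $n$:

$$\int_0^x\mu_u(n)\,du=\frac1{2n}\,\mathbb P\Big(\max_{0\le k\le n}|2S_k-S_n|\le x\Big)=\frac1n\int_0^xK_x^n(y,x-y)\,dy.\tag{9}$$

Its limit $x\to\infty$ is the universal value $1/(2n)$ put forward by Mori, Majumdar and Schehr [14].

The proof is a cyclic argument in the manner of Spitzer [15]. Set $Y_k=S_k-S_n/2$ and extend it by $Y_{k+n}=-Y_k$. The map $(\ell_1,\dots,\ell_n)\mapsto(\ell_2,\dots,\ell_n,-\ell_1)$ preserves the law of the jumps and shifts $Y$ by one step. It leaves $W=2\max_k|Y_k|$ unchanged. Almost surely the $2n$ values of $Y$ are distinct, so exactly one of the $2n$ shifts puts the minimum at index 0. The minimum is at index 0 precisely when $S_n>0$ and $0<S_k<S_n$ for $0<k<n$, and then $S_n=W$. This gives the first equality.

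For the second, note that $W\le x$ means that the path started at $y=(x-S_n)/2$ stays in $[0,x]$. This path ends at $x-y$, and $|dS_n|=2\,dy$.

Passing to the limit in (9) (SM IV) gives, for $\rho=1/2$,

$$f(\tau)=\alpha\sum_{k\ge1}\chi_k\,\lambda_k\,e^{-\lambda_k\tau}.\tag{10}$$

Here $\lambda_k$ are the Dirichlet eigenvalues of $(-\partial^2)^{\alpha/2}$ on $(0,1)$, and $\chi_k=\pm1$ is the parity of the $k$th eigenfunction about $1/2$. For $\alpha=2$ we recover the theta function of [1], and Poisson summation gives its small $\tau$ behavior:

$$f(\tau)=2\pi^2\sum_{k\ge1}(-1)^{k+1}k^2e^{-k^2\pi^2\tau}\ \underset{\tau\to0}{\sim}\ \frac{e^{-1/(4\tau)}}{2\sqrt\pi\,\tau^{5/2}}.\tag{11}$$

*Time of the maximum.* Let $M$ be the maximum before $T$, reached at step $n_m$. As in [1], cutting the path at $n_m$ shows that the joint density of $(M,n_m)$ is $\mu_x(n)$ times a factor independent of $n$. In classes (H) and (P), the theorem can be summed over $n$ (SM VII). Uniformly in $n\ge1$,

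$$\mathbb P(n_m=n\mid M=x)\sim\frac{x\,\mu_x(n)}{b(n_x)\int_0^\infty f},\tag{12}$$

with $\mu_x(n)$ given by (5) or (6). In particular, $n_m/n_x$ has limit density $f/\int f$.

The mean is explicit. Assume (P), or assume (H) with $X$ jumping in both directions and with $\rho=1/2$ if $\alpha=1$. Then

$$\mathbb E[n_m\mid M=x]\sim\frac{\Gamma(\alpha)^2}{\Gamma(2\alpha)\,\Gamma(\alpha\rho)\,\Gamma(1+\alpha-\alpha\rho)}\;n_x.\tag{13}$$

This is $n_x/6$ at finite variance and $2n_x/\pi$ for Cauchy flights.

*Conclusion.* For jumps in classes (H) and (P), the leading behavior of the strip probability is now determined at every time. The jump law enters only through $n_x$, the Sparre Andersen sequence $b$, the eigenvalue $\Lambda_x$ and the tail of $p$. Part (a) needs no assumption beyond (S). The regime $n\ll n_x$ is not covered outside the three classes, for instance for stretched exponential tails. For $\rho\neq1/2$, we know $f$ through (3), its limiting behaviors and the mean (13), but not in closed form.

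| Jumps | $n\ll n_x$ | $n\sim n_x$ | $n\gg n_x$ |
|---|---|---|---|
| (H) | $b(n)p(x)$ ∘ | $b(n_x)f(\tau)/(xn_x)$ | $f_\infty b(n_x)\Lambda_x^n/(xn_x)$ |
| (P) | $U_x(n)+b(n)p(x)$ | $b(n_x)f(\tau)/(xn_x)$ ∘ | $2\pi^2b(n_x)\Lambda_x^n/(xn_x)$ |
| (E) | $\omega(\theta)^2p^{*n}(x)$, for $\theta\le\theta_0$ | $b(n_x)f(\tau)/(xn_x)$ ∘ | $2\pi^2b(n_x)\Lambda_x^n/(xn_x)$ |

TABLE I. Large $x$ behavior of $\mu_x(n)$. The symmetric case of the entries marked ∘ appears in [1], for $n\gg1$.

---

# Supplementary Material

The proofs are arranged as follows:

- On the classical results used
- On the scaling regime
- On long times
- On the symmetric scaling function
- On the single big jump
- On jumps with finite variance
- On the time of the maximum

We write $N=\lceil n_x\rceil$ and $\hat\rho=1-\rho$. The letter $C$ denotes constants independent of $x$ and $n$. Uniform statements are proved along arbitrary sequences $(x,n)$ with $x\to\infty$. By passing to subsequences, we may assume that $\tau$ converges in $[0,\infty]$.

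## I. ON THE CLASSICAL RESULTS USED

The following facts hold under (S).

1. The process $S_{\lfloor nt\rfloor}/c(n)$ converges to $X$ in Skorokhod space [16]. Conditioned on $T>n$, it converges on $[0,1]$ to $Z$ [17].
2. The density of $S_n/c(n)$ converges to that of $X_1$, uniformly and in $L^1$ [18]. Hence $\|p^{*n}\|_\infty\le C/c(n)$ for all $n \ge 1$.
3. The sequence $q$ is regularly varying with index $\rho-1$ [19, §8.9]. Hence $b(n)\sim\mathrm B(\rho,\rho)\,n\,q(n)^2$. Also $b(n)\ge nq(n)^2$, because $q$ decreases.
4. The density $\phi_t$ of $X_t$ is continuous and positive, and $\phi_t(u)\le Ct|u|^{-1-\alpha}$. If $\alpha\le1$, both tails are heavy and $\phi_t(u)\ge C^{-1}\min(t^{-1/\alpha},t|u|^{-1-\alpha})$ [20].

The extrema of $X$ on $[0,1]$ have no atoms. Neither has $\sup Z$. Indeed, $Z$ is right-continuous at $Z_0=0$, and after any positive time its law is absolutely continuous with respect to that of $X$ started from the same point.

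Let $P_t(y,z)$ be the transition density of $X$ killed outside $(0,1)$.

**Lemma 1.** *$P_t>0$ on $(0,1)^2$ for every $t>0$.*

*Proof.* Let $y,z\in[d,1-d]$. Subtracting the paths that exit before time $t$ gives $P_t(y,z)\ge\phi_t(z-y)-Ctd^{-1-\alpha}$. By fact 4, for small $t$ this is positive on $|z-y|\le t^{1/\alpha}$ if $\alpha>1$. If $\alpha\le1$, it is positive on $|z-y|\le d'$ for some $d'>0$ independent of $t$. Now chain $j$ steps of duration $t/j$. Their total reach, $j(t/j)^{1/\alpha}$ or $jd'$, tends to infinity with $j$. ∎

## II. ON THE SCALING REGIME

On $(0,1)$, define

$$P_{x,n}(y,z)=xK_x^n(xy,xz),\qquad g_{x,n}(z)=\frac{xK_x^n(0,xz)}{q(N)},\qquad (Jg)(z)=g(1-z).$$

Reversing the order of the jumps gives $K_x^n(y,z)=K_x^n(x-z,x-y)$, with no symmetry assumption on $p$. Since $\mu_x(n)=K_x^n(0,x)$, for $m,m'\ge1$ and $k\ge0$ we get

$$\frac{x}{q(N)^2}\,\mu_x(m+k+m')=\langle g_{x,m},\,P_{x,k}\,Jg_{x,m'}\rangle,\tag{S1}$$

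where $P_{x,0}$ is the identity.

**Lemma 2.** *If $n/N\to t\in(0,\infty)$, then $g_{x,n}\to g_t$ in $L^2(0,1)$ and $P_{x,n}\to P_t$ in $L^2((0,1)^2)$.*

*Proof.* We have $K_x^n(y,z)\le\|p^{*n}\|_\infty$ and $K_x^n(0,z)\le q(\lfloor n/2\rfloor)\|p^{*\lceil n/2\rceil}\|_\infty$. By facts 2 and 3, both rescaled kernels are uniformly bounded. It therefore suffices to prove $L^1$ convergence in $z$ of $\nu_{x,n}$, which stands either for $g_{x,n}$ or for $P_{x,n}(y,\cdot)$ with $y$ fixed.

By facts 1 and 3 and the absence of atoms, $\nu_{x,n}$ converges weakly to the corresponding limit $\nu_t$. By scaling, the mass $|\nu_t|$ is continuous in $t$.

Fix $\delta\in(0,t)$ and let $m=\lfloor\delta N\rfloor$. Let $\tilde\nu$ be obtained from $\nu_{x,n}$ by lifting the constraint during the last $m$ steps. Then $\tilde\nu\ge\nu_{x,n}$ and $|\tilde\nu|=|\nu_{x,n-m}|$.

Moreover, $\tilde\nu$ is the convolution of $\nu_{x,n-m}$ with the density of $S_m/x$. The first factor converges weakly and the second in $L^1$, so $\tilde\nu\to\nu_{t-\delta}*\phi_\delta$ in $L^1(\mathbb R)$. Thus

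$$\limsup\|\nu_{x,n}-\nu_{t-\delta}*\phi_\delta\|_1\le|\nu_{t-\delta}|-|\nu_t|.$$

The right side vanishes as $\delta\to0$. So $\nu_{x,n}$ is Cauchy in $L^1$ and converges to its weak limit. ∎

Take $k=0$ in (S1), with $m/N\to s$ and $m'/N\to t$. Lemma 2 gives

$$\frac{x}{q(N)^2}\,\mu_x(m+m')\to\langle g_s,Jg_t\rangle=:\Phi(s+t).\tag{S2}$$

The left side depends only on $m+m'$, so the limit depends only on $s+t$. Convergence holds along every such sequence, so it is locally uniform and $\Phi$ is continuous.

Passing to the limit in the semigroup property gives $Jg_{t+u}=P_uJg_t$. Since $g_t\ne0$ for small $t$, Lemma 1 shows that all $g_t$ are positive almost everywhere, so $\Phi>0$.

By (3) and fact 3, $f=\Phi/\mathrm B(\rho,\rho)$ and $q(N)^2\sim b(n_x)/(\mathrm B(\rho,\rho)\,n_x)$. Therefore

$$\mu_x(n)\sim\frac{b(n_x)}{xn_x}f(\tau)\qquad\text{locally uniformly in }\tau\in(0,\infty).\tag{S3}$$

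## III. ON LONG TIMES

The operator $P_1$ is Hilbert–Schmidt with a positive kernel. By Jentzsch's theorem [21, Theorem V.6.6], its spectral radius $e^{-\lambda_1}>0$ is an algebraically simple eigenvalue, with positive left and right eigenfunctions. The rest of the spectrum lies in an open disc of some radius $R<e^{-\lambda_1}$. We have $\lambda_1>0$, since the survival probability at time 1 is at most $\mathbb P(|X_1|<1)<1$.

Let $\Pi$ be the rank-one spectral projection. Each $P_u$ commutes with $P_1$, so it acts on the range of $\Pi$ by a factor in $(0,1]$. This factor is multiplicative in $u$, whence $\Pi P_u=e^{-\lambda_1u}\Pi$.

By Lemma 2, $P_{x,N}\to P_1$ in operator norm. The resolvents then converge uniformly on the circle of radius $R$ and on a small circle around $e^{-\lambda_1}$. For large $x$, the Riesz decomposition gives

$$P_{x,N}^{\,j}=\Lambda_x^{jN}\,\Pi_x+O(R^j),\qquad\Pi_x\to\Pi,\qquad\Lambda_x^N\to e^{-\lambda_1},\tag{S4}$$

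with a constant uniform in $x$ and $j$. In particular $D_x^{\,n_x}\to1$, so (S3) proves (a) for bounded $\tau$.

Now let $\tau\to\infty$. Write $n=N+jN+m'$ with $N\le m'<2N$. Along a subsequence, $m'/N\to s\in[1,2]$. Put $\Phi_\infty=e^{2\lambda_1}\langle g_1,\Pi Jg_1\rangle>0$, so that

$$\langle g_1,\Pi Jg_s\rangle=\Phi_\infty e^{-\lambda_1(1+s)}=\Phi_\infty\lim\Lambda_x^{N+m'}.$$

Equations (S1) and (S4) then give

$$\frac{x}{q(N)^2}\,\mu_x(n)=\Lambda_x^{jN}\big(\langle g_1,\Pi Jg_s\rangle+o(1)\big)\sim\Phi_\infty\Lambda_x^n.$$

The same decomposition, applied to $\Phi(1+j+s)=\langle g_1,P_1^jJg_s\rangle$, gives $\Phi(\tau)\sim\Phi_\infty e^{-\lambda_1\tau}$. Hence $\Phi(\tau)D_x^n\sim\Phi_\infty\Lambda_x^n$. This completes the proof of (a), with $f_\infty=\Phi_\infty/\mathrm B(\rho,\rho)$. ∎

## IV. ON THE SYMMETRIC SCALING FUNCTION

Let $\rho=1/2$. Since $f$ depends only on $X$, we may take $p=\phi_1$, so that $n_x=x^\alpha$ and $b\equiv1$.

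The last integral in (9) is the trace of $JP_{x,m}P_{x,n-m}$ with $m=\lfloor n/2\rfloor$. By Lemma 2, when $n/n_x\to\tau$ it tends to

$$\Theta(\tau)=\operatorname{Tr}(JP_\tau)=\sum_k\chi_ke^{-\lambda_k\tau}.$$

Take $\tau_1>\tau_2>0$ and $x_i=(n/\tau_i)^{1/\alpha}$. Equations (9) and (S3) give

$$\Theta(\tau_2)-\Theta(\tau_1)=\lim_{n\to\infty}n\int_{x_1}^{x_2}\mu_u(n)\,du=\frac1\alpha\int_{\tau_2}^{\tau_1}f(\tau)\,d\tau.$$

Thus $f=-\alpha\Theta'$, which is (10). ∎

## V. ON THE SINGLE BIG JUMP

In this section $n/n_x\to0$. For $\delta\in(0,1/4)$, write $\mu_x(n)=\mu^>+\mu^\le$, according to whether or not some jump exceeds $\delta x$.

### A. Two estimates

Let $\pi_w$ be the probability that the walk exceeds $w$ before $T$. Let $r_n(w)=\mathbb P(\max_{i\le n}|S_i|>w)$.

**Lemma 3.** *For $n\ge1$ and $w\ge c(n)$, we have $\pi_w\le Cq(n)$ and $r_n(w)\le Cn/n_w$.*

*Proof.* Suppose the walk exceeds $w$ before $T$, and then does not drop by $c(n)$ within $n$ steps. Then $T>n$. So

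$$q(n)\ge\pi_w\,\mathbb P\Big(\min_{i\le n}S_i>-c(n)\Big).$$

The last factor is positive for each $n$ and has a positive limit. This proves the first bound.

Next, suppose the walk stays in $[-w/2,w/2]$ for $\lfloor n_w\rfloor$ steps. Then it moves by at most $w$ within each of $\lfloor n_w/n\rfloor$ successive blocks of $n$ steps. So this event has probability at most $(1-r_n(w))^{\lfloor n_w/n\rfloor}$. By fact 1 and Lemma 1, its probability has a positive limit as $w\to\infty$. This proves the second bound for large $w$. For bounded $w$ the bound is trivial. ∎

### B. Paths with a big jump

**Lemma 4.** *Under (H) or (P), $\mu^>\sim b(n)p(x)$ for each fixed $\delta$.*

*Proof.* Let $u$ be the largest jump, which is unique outside a null set. Suppose it is preceded by $k$ jumps and followed by $k'=n-1-k$ jumps. The first $k$ jumps form a walk $S'$. The last $k'$ jumps, read backwards, form an independent walk $S''$. The strip constraint says that both walks stay in $(0,x)$, and $u=x-S'_k-S''_{k'}$.

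Let $\mathbb E_k$ denote expectation with both walks conditioned to stay positive, and let $H$ be their highest position. Then

$$\mu^>=\sum_{k=0}^{n-1}q(k)q(k')\;\mathbb E_k\big[p(u);\ H<x,\ u>\delta x,\ u>\text{all other jumps}\big].\tag{S5}$$

Fix $\varepsilon\in(0,1/4)$. By Lemma 3 and fact 3, uniformly in $k$,

$$\mathbb P_k(H>\varepsilon x)\le\frac{2\pi_{\varepsilon x}}{q(n)}\le C\,\frac{q(\lfloor n_{\varepsilon x}\rfloor)}{q(n)}\to0.$$

Regular variation gives $p(u)\le C_\delta\,p(x)$ for $\delta x<u\le x$. So the event $H>\varepsilon x$ contributes $o(b(n)p(x))$.

On $H\le\varepsilon x$, all other jumps are at most $\varepsilon x$, and $(1-2\varepsilon)x\le u\le x$. All the constraints in (S5) then hold. By uniform convergence for regularly varying functions, $p(u)/p(x)=1+O(\varepsilon)+o(1)$. Summing over $k$ and letting $\varepsilon\to0$ proves the lemma. ∎

### C. Paths without a big jump

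**Lemma 5.** *Under (H), $\mu^\le=o(b(n)p(x))$ if $\delta$ is small enough.*

*Proof.* Fix an integer $j>2+1/\alpha$ and $\delta<1/(8j+8)$. Put $w=\delta x$, so that $w\ge c(n)$ eventually. For $n\le3$ we have $\mu^\le=0$.

For $n\ge4$, cut the jumps into four consecutive blocks of nearly equal length. Read the last block backwards, so that both end blocks stay positive. At least one block, which we call large, has displacement at least $x/4>2(j+1)w$.

Follow the large block through successive stages, each ending when the walk has risen by more than $w$ since the stage began. All jumps are at most $w$, so a stage gains at most $2w$. The block must therefore complete at least $j+1$ stages. By the strong Markov property:

- for a middle block, this has probability at most $r_n(w)^j$;
- for an end block that stays positive, it has probability at most $\pi_w\,r_n(w)^j\le Cq(n)\,r_n(w)^j$.

An end block that is not the large one contributes at most $q(\lfloor n/4\rfloor)\le Cq(n)$. Finally, choose a middle block other than the large one, and bound the density of its displacement by $C/c(n)$. Summing over the four choices of the large block and using Lemma 3,

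$$\mu^\le\le C_\delta\,\frac{q(n)^2}{c(n)}\,\tau^j.$$

Now $b(n)p(x)\ge C^{-1}\tau\,q(n)^2/x$. Potter's bound [19, Theorem 1.5.6] gives $x/c(n)\le C\tau^{-1-1/\alpha}$. Hence

$$\frac{\mu^\le}{b(n)p(x)}\le C_\delta\,\tau^{\,j-2-1/\alpha}\to0.\qquad∎$$

### D. Proof of (b)

Lemmas 4 and 5 give

$$\mu_x(n)\sim b(n)p(x)\sim\frac{C_+\,b(n)}{xn_x}\qquad(\tau\to0).\tag{S6}$$

To find $f$ near 0, take $p=\phi_1$, which satisfies (H), and any sequence $\tau_i\to0$. Choose $x_i$ so large that, for $n_i=\lceil\tau_in_{x_i}\rceil$, both

$$\mu_{x_i}(n_i)\approx\frac{b(n_{x_i})f(\tau_i)}{x_in_{x_i}}\qquad\text{and}\qquad\frac{b(n_i)}{b(n_{x_i})}\approx\tau_i^{2\rho-1}$$

hold with relative error at most $1/i$. This is possible by (S3) and fact 3. Comparing with (S6) gives $f(\tau_i)\sim C_+\tau_i^{2\rho-1}$.

Consequently (S6) is the same as (5) when $\tau\to0$. When $\tau$ stays away from 0, the extra factor in (5) tends to 1, and (5) follows from (a).

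Conversely, $\mu_x(1)=p(x)$ and $b(1)=1$. So (5) at $n=1$ states that $p(x)\sim C_+/(xn_x)$, which is regularly varying. ∎

## VI. ON JUMPS WITH FINITE VARIANCE

Fix $\eta\in(0,1/2]$ with $\mathbb E|\ell|^{2+2\eta}<\infty$. By the Berry–Esseen inequality [22], $\mathbb P(S_k>0)-1/2=O(k^{-\eta/2})$. Then (2), fact 3 and Karamata's Tauberian theorem give

$$b(n)\to b_\infty=\exp\Big[2\sum_{k\ge1}\frac{\mathbb P(S_k>0)-1/2}{k}\Big]\in(0,\infty).$$

### A. Walks with a possibly vanishing drift

For a fixed drift and lattice jumps, the first statement of the next lemma is contained in [11, Theorem 8]. Here the drift may tend to zero. Both endpoint constraints then have vanishing probability, and errors must be controlled relative to it.

**Lemma 6.** *Consider a sequence of jump densities that are uniformly bounded and have uniformly bounded moments of order $2+\eta$. Suppose that they converge in $L^1$ to a density of variance $\sigma^2$. Let $v>0$ be their means, let $\omega=\mathbb P(T=\infty)$, and let $nv^2\to\infty$. Then*

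$$\mu_{nv}(n)\sim\omega^2\,p^{*n}(nv)\sim\frac{\omega^2}{\sqrt{2\pi\sigma^2n}}.$$

*If $v\to0$, then $\omega^2\sim2b_\infty v^2/\sigma^2$, where $b_\infty$ refers to the limit density.*

*Proof.* The characteristic functions converge uniformly, are bounded in $L^2$, and have a uniform second-order expansion at 0. The usual Fourier proof of the local limit theorem therefore applies uniformly along the sequence. In particular $\|p^{*k}\|_\infty\le C/\sqrt k$.

*Step 1: the killing time.* The Sparre Andersen formula reads

$$1-\mathbb E[\xi^T;T<\infty]=\exp\Big[-\sum_k\frac{\xi^k}{k}\mathbb P(S_k\le0)\Big].$$

At $\xi=1$ it gives $\omega=\exp[-\sum_k\mathbb P(S_k\le0)/k]$. The Marcinkiewicz–Zygmund and Markov inequalities give $\mathbb P(S_k\le0)\le C(kv^2)^{-1-\eta/2}$. Differentiating the formula at $\xi=1$, we obtain

$$\mathbb E[T;T<\infty]=\omega\sum_k\mathbb P(S_k\le0)\le C\omega/v^2.$$

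Choose $m$ with $mv^2\to\infty$ and $m/n\to0$. Then

$$\mathbb P(m<T<\infty)=o(\omega),\qquad\mathbb P(T>m)\sim\omega,\qquad\mathbb E[T\wedge m]\le Cm\omega.\tag{S7}$$

Doob's inequality for the martingale $S_i-iv$ stopped at $T$ now gives

$$\mathbb E\Big[\max_{i\le m}(S_i-iv)^2\ \Big|\ T>m\Big]\le Cm=o(n).\tag{S8}$$

*Step 2: the main term.* Put $x=nv$, and let $\hat T$ be the killing time of the walk read backwards from step $n$. Then $\mu_x(n)$ is the density of $S_n$ at $x$ on the event $\{T>n,\hat T>n\}$. Let $\mu'$ be the same density on $\{T>m,\hat T>m\}$. With $S'$ and $S''$ two independent walks,

$$\mu'=\mathbb E\big[p^{*(n-2m)}(x-S'_m-S''_m);\ T'>m,\ T''>m\big]\sim\frac{\omega^2}{\sqrt{2\pi\sigma^2n}},$$

by (S7), (S8) and the local limit theorem.

*Step 3: the error.* By time reversal, $\mu'-\mu_x(n)$ is at most twice the density on $\{m<T\le n,\ \hat T>m\}$.

If $T\le n/2$, the jumps between steps $n/2$ and $n-m$ are unconstrained. This case contributes at most

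$$Cn^{-1/2}\,\mathbb P(m<T<\infty)\,\mathbb P(T>m)=o(\omega^2/\sqrt n).$$

If $n/2<T\le n$, the backward walk reaches level $x$ in fewer than $n/2$ steps. Leaving the jumps between steps $m$ and $n/2$ unconstrained, this case contributes at most

$$Cn^{-1/2}\,\mathbb P(T>m)\,\mathbb P\Big(T>m,\ \max_{i\le n/2}S_i\ge x\Big).$$

For $i\le n/2$ we have $x-iv\ge nv/2\gg\sqrt n$. So the last probability is $o(\omega)$, by (S8) and Kolmogorov's inequality applied after time $m$. This proves the first statement.

*Step 4: vanishing drift.* Let $\mathcal N$ be the standard normal distribution function, and let $u$ be the ratio of $v$ to the standard deviation. The Berry–Esseen inequality and dominated convergence give

$$\sum_k\frac{\mathbb P(S_k\le0)-\mathcal N(-u\sqrt k)}{k}\to-\tfrac12\ln b_\infty.$$

As a Riemann sum,

$$\sum_k\frac{\mathcal N(-u\sqrt k)-\frac12e^{-u^2k}}{k}\to\int_0^\infty\Big[\mathcal N(-\sqrt t)-\tfrac12e^{-t}\Big]\frac{dt}{t}=-\tfrac12\ln2.$$

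The integral is half the difference between the mean logarithms of a squared standard normal variable and of a standard exponential variable. Finally, $\sum_ke^{-u^2k}/(2k)=-\ln u+o(1)$. Adding the three sums gives $\omega\sim\sqrt{2b_\infty}\,u$. ∎

### B. Proof of (d)

The tilted densities with $0<\theta\le\theta_0$ satisfy the hypotheses of Lemma 6 along any sequence on which $\theta$ converges. Also $nv^2=x^2/n\to\infty$. Tilting multiplies $\mu_x(n)$ and $p^{*n}(x)$ by the same factor, so (7) follows. ∎

### C. Proof of (c)

When $\tau$ stays away from 0, (6) follows from (a), because $p(x)=o(x^{-3})$. So let $\tau\to0$. Set

$$A=2\beta+4,\qquad L=2\sigma^2A,\qquad\delta=\eta/(6A).$$

By Lemma 4, it suffices to show that

$$\mu^\le=(1+o(1))\,U_x(n)+o(p(x)).\tag{S9}$$

Let $\varphi(\theta)=\mathbb E[e^{\theta\ell};\ell\le\delta x]$ and $p_\theta(\ell)=e^{\theta\ell}p(\ell)\mathbf 1_{\ell\le\delta x}/\varphi(\theta)$. Writing $\mu^{(\theta)}$ for the strip probability of $p_\theta$, we have

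$$\mu^\le=e^{-\theta x}\,\varphi(\theta)^n\,\mu_x^{(\theta)}(n).\tag{S10}$$

Take $1/x\le\theta\le3A\ln x/x$, with $x$ large. If $1/\theta\le\ell\le\delta x$, then $e^{\theta\ell}\le x^{\eta/2}\le\ell^\eta$. Hence $e^{\theta\ell}\le e+|\ell|^\eta$ for all $\ell\le\delta x$. It follows that the $p_\theta$ are uniformly bounded, have bounded moments of order $2+\eta$, and tend to $p$ in $L^1$.

Since $\theta\ge1/x$, the truncation changes the moment of order $i\le2$ by $O(x^{i-2-2\eta})=O(\theta^{2-i+2\eta})$. Taylor's formula therefore gives

$$\ln\varphi(\theta)=\tfrac12\sigma^2\theta^2+O(\theta^{2+\eta}),\qquad v(\theta):=\frac{\varphi'(\theta)}{\varphi(\theta)}=\sigma^2\theta+O(\theta^{1+\eta}).\tag{S11}$$

*Case $n\le x^2/(L\ln x)$.* Take $\theta=A\ln x/x$. Then $n\ln\varphi\le n\sigma^2\theta^2\le\frac A2\ln x$, and $\mu^{(\theta)}_x(n)\le\|p_\theta\|_\infty\le C$. By (S10), $\mu^\le\le Cx^{-A/2}=o(p(x))$.

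Here $1/\tau\ge4A\ln x$, so (11) gives $U_x(n)\le Ce^{-1/(8\tau)}\le Cx^{-A/2}$ as well. Thus (S9) holds.

*Case $x^2/(L\ln x)<n\ll x^2$.* By (S11) and continuity, the equation $v(\theta)=x/n$ has a solution in the allowed range, and $\theta=(1+O(\theta^\eta))\,x/(n\sigma^2)$. Since $n\theta^2=O(\ln x)$, we have $n\theta^{2+\eta}\to0$. Therefore $e^{-\theta x}\varphi(\theta)^n\sim e^{-x^2/(2n\sigma^2)}$. Lemma 6 and (S10) give

$$\mu^\le\sim\frac{2b_\infty x^2}{\sigma^2n^2}\,\frac{e^{-x^2/(2n\sigma^2)}}{\sqrt{2\pi\sigma^2n}}=\frac{b_\infty}{xn_x}\,\frac{e^{-1/(4\tau)}}{2\sqrt\pi\,\tau^{5/2}}.$$

By (11), this is asymptotic to $U_x(n)$, which proves (S9). ∎

## VII. ON THE TIME OF THE MAXIMUM

We have $\mathbb P(n_m=n\mid M=x)=\mu_x(n)/\sum_k\mu_x(k)$.

By (a), $f(\tau)D_x^n\le Ce^{-\lambda_1\tau/2}$ for $\tau\ge1$ and large $x$. Under (H), part (b) and Karamata's theorem show that the terms $n<\varepsilon n_x$ contribute $O(\varepsilon^{2\rho}b(n_x)/x)$ to the sum. Under (P), part (c) shows that they contribute $O(\varepsilon/x)+o(1/x)$. Hence, for $i=0,1$,

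$$\sum_nn^i\mu_x(n)\sim\frac{b(n_x)\,n_x^i}{x}\int_0^\infty\tau^if(\tau)\,d\tau.$$

This proves (12), and reduces (13) to computing $\int\tau\Phi/\int\Phi$. For $\alpha=2$, (11) gives $\int f=1$ and $\int\tau f=1/6$.

Now let $\alpha<2$, under the conditions stated for (13). We use two published results.

First, Kyprianou and Watson [23, Theorem 1] computed $G=\int_0^\infty P_t\,dt$ in our normalization. For $y<z$,

$$G(y,z)=\frac{(z-y)^{\alpha-1}}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\int_0^{y(1-z)/(z-y)}s^{\alpha\hat\rho-1}(1+s)^{\alpha\rho-1}\,ds.$$

So as $y\to0$ we have $G(y,z)\sim\kappa\,y^{\alpha\hat\rho}\gamma(z)$, where

$$\kappa=\frac1{\Gamma(\alpha\rho)\Gamma(1+\alpha\hat\rho)},\qquad\gamma(z)=z^{\alpha\rho-1}(1-z)^{\alpha\hat\rho}.$$

Second, the density of $Z_1$ is $O(y^{-1-\alpha})$ at infinity [24]. Hence $m_Z=\mathbb EZ_1^{\alpha\hat\rho}$ is finite. Also, $g_s=O(s^\rho)$ as $s\to0$, uniformly on $[y_0,1)$ for each $y_0>0$.

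Let $\psi\ge0$ be integrable on $(0,1)$, with $\psi(y)\sim\psi_0\,y^{\alpha\hat\rho}$ at 0. The region $y\ge y_0$ contributes $O(s^\rho)$ to $\int g_s\psi$. On $y<y_0$, with $y_0$ small, dominated convergence applies in (3). Thus

$$\int_0^1g_s(y)\,\psi(y)\,dy\to m_Z\,\psi_0\qquad(s\to0).\tag{S12}$$

We apply (S12) twice. Since $\int_s^\infty g_t(z)\,dt=\int g_s(y)G(y,z)\,dy$, the choice $\psi=G(\cdot,z)$ gives $\int_0^\infty g_t\,dt=m_Z\kappa\gamma$. The choice $\psi=J\gamma$ then gives

$$\int_0^\infty\Phi=\lim_{s\to0}m_Z\kappa\,\langle g_s,J\gamma\rangle=m_Z^2\kappa.$$

Finally,

$$\int_0^\infty\tau\,\Phi(\tau)\,d\tau=\int_0^\infty\!\!\int_0^\infty\langle g_s,Jg_t\rangle\,ds\,dt=m_Z^2\kappa^2\langle\gamma,J\gamma\rangle=m_Z^2\kappa^2\,\mathrm B(\alpha,\alpha).$$

The ratio is $\kappa\,\mathrm B(\alpha,\alpha)$, which is the constant in (13). ∎
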